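\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\m}{\mathcal}

\title{\textbf{The Cycle Has the Most Minimum $k$-cuts:\\ Sharp Bounds for Random Contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-cut partitions a weighted graph into $k$ nonempty parts; let $\la_k$ be the least weight of such a cut. Gupta, Harris, Lee \& Li proved that Karger's Contraction Algorithm finds any fixed $k$-cut of weight $\alpha\la_k$ with probability $n^{-\alpha k}k^{-O(\alpha k^2)}$. Hence there are at most $n^kk^{O(k^2)}$ minimum $k$-cuts, whereas the cycle has $\binom nk$.

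We determine the dependence on $k$. The success probability is at least $n^{-\alpha k}k^{-O(\alpha k)}$, and for minimum $k$-cuts it is at least $2^{-O(k)}/\binom nk$. These bounds hold for all $n$ and $k$, and only the constants in the $O(\cdot)$ can be improved. We then solve the extremal problem exactly for $n\ge 2^{\poly(k)}$: the maximum number of minimum $k$-cuts is $\binom nk$, and we identify all graphs that attain it. This extends the classical $\binom n2$ bound on minimum cuts to every $k$.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a graph with $n\ge k$ vertices and positive edge weights. A \emph{$k$-cut} is a partition of $V$ into $k$ nonempty parts, and its weight is the total weight of the edges joining different parts. We write $\la_k$ for the minimum weight. When counting or sampling $k$-cuts we always assume $\la_k>0$, that is, $G$ has fewer than $k$ components.

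A graph has at most $\binom n2$ minimum $2$-cuts, and the cycle has exactly this many~\cite{DKL}. For larger $k$ the cycle has $\binom nk$ minimum $k$-cuts. The main source of upper bounds has been Karger's \emph{Contraction Algorithm}~\cite{Kar}, which has a parameter $\tau\ge k$:
\begin{quote}
As long as more than $\tau$ vertices remain, sample an edge in proportion to its weight, merge its ends, and discard loops. Then output a uniformly random $k$-cut of what is left.
\end{quote}
Karger and Stein~\cite{KS} used it to bound the number of minimum $k$-cuts by $O(n^{2k-2})$, and Gupta, Lee \& Li~\cite{GLL19,GLL20} later lowered the exponent. The best known analysis is due to Gupta, Harris, Lee \& Li~\cite{GHLL}. They show that each $k$-cut of weight $\alpha\la_k$ is output with probability at least $n^{-\alpha k}k^{-O(\alpha k^2)}$, so there are at most $n^kk^{O(k^2)}$ minimum $k$-cuts.

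Two recent lines of work continue from there:
\begin{enumerate}
\item For fixed $k$ and $\alpha$, Cong and Xu~\cite{CX} bound the number of $k$-cuts of weight less than $\alpha\la_k$ by $O(n^{\lceil\alpha k\rceil-1})$, and so the number of weight at most $\alpha\la_k$ by $O(n^{\lfloor\alpha k\rfloor})$. The latter improves the exponent of $n$ when $\alpha k$ is not an integer. For minimum $k$-cuts it again gives $O_k(n^k)$.
\item Li and Vaughn~\cite{LV} and Vaughn~\cite{Vau} give faster algorithms for finding one minimum $k$-cut, reaching time $k^{O(k^2)}n^{k-1}\log^2n$ for $k\ge3$.
\end{enumerate}

These results leave open the factor $k^{O(k^2)}$ between the upper bound and the cycle. The factor is far from negligible: once $k\ge\log n$, the guarantee of~\cite{GHLL} is weaker than that of Karger and Stein. Our main result replaces it by the right one.

\begin{theorem}[Main]\label{thm:main}
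There is an absolute constant $c>0$ such that the following hold for all $n\ge k\ge2$.
\begin{enumerate}
\item[(a)] With $\tau=k$, the Contraction Algorithm outputs each minimum $k$-cut with probability at least $(ck/n)^k\ge c^k/\binom nk$.
\item[(b)] For every $\alpha\ge1$ and a suitable $\tau=\Theta(\alpha k)$, it outputs each $k$-cut of weight at most $\alpha\la_k$ with probability at least $n^{-\alpha k}k^{-O(\alpha k)}$.
\end{enumerate}
\end{theorem}

The cycle shows that (a) is optimal apart from the value of $c$. The clique shows that a factor $k^{-\Omega(\alpha k)}$ is necessary in (b); see Section~\ref{sec:together}. Since different outputs are disjoint events, and the algorithm can be repeated, we obtain the following.

\begin{corollary}[Counting and Enumeration]\label{cor:count}
There are at most $2^{O(k)}\binom nk$ minimum $k$-cuts, and they can be listed with high probability in time $2^{O(k)}\binom nk\poly(n)$. There are at most $n^{\alpha k}k^{O(\alpha k)}$ $k$-cuts of weight at most $\alpha\la_k$.
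\end{corollary}

The gain here is in the dependence on $k$. For fixed $k$, the algorithm of~\cite{Vau} finds a single cut faster, and the count of~\cite{CX} is smaller when $\alpha k$ is not an integer.

One would like to remove the factor $2^{O(k)}$ too. We do this for all large $n$.

\begin{theorem}[Exact Number of Minimum $k$-cuts]\label{thm:exact}
For each $k\ge3$ there is $n_0(k)\le2^{\poly(k)}$ such that every graph with $n\ge n_0(k)$ vertices has at most $\binom nk$ minimum $k$-cuts. After merging parallel edges, equality holds precisely for the connected graphs with equal edge weights, exactly one cycle, and at most $k-2$ bridges.
\end{theorem}

Some lower bound on $n$ is needed. Join two vertices by three internally disjoint paths of $k-1$ unit edges each. This graph has $n=3k-4$ vertices, $n+1$ edges and girth $n-k+2$. Every part of a $k$-cut therefore induces a forest, and the minimum $k$-cuts correspond to the sets of $k+1$ edges. There are $\binom{n+1}{k+1}>\binom nk$ of them. We do not know whether $n_0(k)$ can be taken linear in $k$.

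\subsection{Our Techniques}

Scale the weights so that $\la_k=k$. As in~\cite{GLL20}, we contract in continuous time, with each edge firing at a rate equal to its weight. If a contracted graph on $N$ vertices always had total weight at least $N$, then about $ne^{-t}$ vertices would remain at time $t$, as on the cycle. The obstacle is vertices of degree less than $2$. We show that over the whole run they cost only an absolute constant factor.

\subsubsection{Analysis of the Contraction Algorithm}

The proof in~\cite{GHLL} bounds the number of cuts of weight less than $2$ by $k^{O(k)}n$, and this constant is eventually raised to the power $\alpha k$. We first break the graph into fewer than $k$ pieces with no very cheap partitions. Inside a piece there are only $O(n/\eps^6)$ cuts of weight at most $2-\eps$, whatever the value of $k$. Letting $\eps$ decay exponentially with time then handles all degrees between $4/3$ and $2$.

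Cuts of weight close to $1$ need another idea, because they disappear hardly faster than the vertices do. Such a cut is harmless if its edges all join the same two contracted vertices, since it then behaves like a tree edge of weight at least $1$. If its edges are spread out instead, a resampling argument shows that the survival of the whole cut is much less likely than the survival of its scattered edges individually. A flow argument lets us add up these comparisons while charging each edge at most four times.

\subsubsection{Extremal Result}

Call a long cycle with unit weights, obtained by contracting $G$, a \emph{necklace}. We show that all but $O_k(n)$ cuts of weight at most $2$ are arcs of necklaces. An induction on $k$ then shows that all but $O_k(n^{k-1})$ minimum $k$-cuts come from necklaces. So a graph with at least $\binom nk$ minimum $k$-cuts has a necklace of length $n-O_k(1)$, and in such a graph we can count directly.

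\subsection{Outline}

Section~\ref{sec:simple} gives definitions and the decomposition into pieces. Section~\ref{sec:medium} counts the cuts of weight at most $2-\eps$, and Section~\ref{sec:light} treats those of weight below $4/3$. Section~\ref{sec:dynamics} analyzes the contraction process. We prove Theorem~\ref{thm:main} in Section~\ref{sec:together} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.

\section{Definitions and a Simple Reduction}\label{sec:simple}

For a partition $P$, let $\partial P$ be the set of edges joining different parts. A \emph{cut} is a $2$-cut, and we name it by either of its sides $S$. We write $\partial S$ for its edge set and $d(S)=w(\partial S)$ for its weight. The weight between disjoint sets $A$ and $B$ is $w(A,B)$. A cut \emph{splits} a set that meets both of its sides. The \emph{atoms} of a family of cuts are the parts of their common refinement. Two cuts \emph{cross} if they have four atoms.

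We put $\la_j=\infty$ for $j>n$. Every partition with at least $j$ parts has weight at least $\la_j$. A \emph{contraction} of $G$ is obtained by identifying vertices, adjacent or not, and a cut \emph{survives} in it if the cut separates no identified vertices.

\begin{definition}
For $k\ge2$, a graph is \emph{$k$-reduced} if $\la_k\ge k$ and $\la_j\ge j-1$ for all $2\le j\le k$.
\end{definition}

The partition in the next proof is a variant of the Lagrangian one used for approximating $k$-cuts~\cite{RS}.

\begin{proposition}\label{prop:reduce}
If $\la_k\ge k$, then for some $k'\ge2$ there is a partition of $V$ into fewer than $k$ sets, each inducing a $k'$-reduced graph.
\end{proposition}
\begin{proof}
Among partitions with at most $k$ parts, choose $P$ maximizing $|P|-w(\partial P)$. The trivial partition has value $1$, and each $k$-cut has value at most $0$. So $|P|<k$ and $w(\partial P)\le|P|-1$. Put $k'=k-|P|+1$.

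Suppose the graph induced by a part has a $j$-cut of weight $x$, where $j\le k'$. Refining $P$ by it gives at most $k$ parts, so $x\ge j-1$ by the choice of $P$. If $j=k'$, the refinement is a $k$-cut, so $x\ge k-w(\partial P)\ge k'$.
\end{proof}

\section{Bounding the Number of Cuts Below Weight Two}\label{sec:medium}

The goal of this section is a count with no dependence on $k$.

\begin{theorem}\label{thm:medium}
For $0<\eps\le1$, a $k$-reduced graph has at most $Cn/\eps^6$ cuts of weight at most $2-\eps$, where $C$ is an absolute constant.
\end{theorem}

A \emph{ladder} of length $\ell\ge0$ on a cut $S$ is a sequence of cuts $T_1,\dots,T_\ell$ in which each $T_i$ splits two atoms of $S,T_1,\dots,T_{i-1}$, one on each side of $S$. Thus $T_i$ induces a cut of $G[S]$ and a cut of $G[V\sm S]$. We call these its \emph{inner} and \emph{outer rungs}; their weights sum to at most $d(T_i)$. If we start from $\{S,V\sm S\}$ and refine by any set of rungs in ladder order, each rung creates a new part. Hence
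\begin{equation}\label{eq:rungs}
\la_{p+2}\le d(S)+(\text{total weight of any $p$ rungs}).
\end{equation}

The next lemma isolates the induction in the proof of~\cite[Theorem~9]{GHLL}. We will use it twice.

\begin{lemma}\label{lem:induction}
Let $\m S$ be a family of cuts, $s\ge2$ an integer, and $A>0$. Suppose that:
\begin{enumerate}
\item[(i)] whenever $T_1,\dots,T_\ell\in\m S$ is a ladder on $S\in\m S$, the cuts $S,T_1,\dots,T_\ell$ have at most $s$ atoms;
\item[(ii)] in any contraction with $N$ vertices, at most $AN$ surviving members of $\m S$ have a side with at most $s$ vertices.
\end{enumerate}
Then $|\m S|\le A(s+1)n$.
\end{lemma}
\begin{proof}
If $n\le s$, this follows from (ii). We show by induction that at most $A(s+1)(N-s)$ members survive in any contraction with $N>s$ vertices. If every survivor has a side with at most $s$ vertices, (ii) suffices, since $N\le(s+1)(N-s)$.

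Otherwise take a survivor $S$ with $s<|S|<N-s$, and a maximal ladder of survivors on $S$. Let there be $a$ atoms inside $S$ and $b$ outside, so that $a+b\le s$. Contracting each inside atom gives a graph with $N_1=N-|S|+a$ vertices. Contracting each outside atom instead gives one with $N_2=|S|+b$ vertices. Both numbers lie strictly between $s$ and $N$. By maximality, every survivor still survives in one of the two graphs. Since $(N_1-s)+(N_2-s)\le N-s$, the induction is complete.
\end{proof}

To verify (ii), we use random contraction where~\cite{GHLL} uses sunflowers.

\begin{lemma}\label{lem:smallside}
Let $0<\eps\le1$ and $s\ge2$. A graph with $N$ vertices and $\la_2\ge1$ has at most $10s^4N/\eps$ nonempty proper vertex sets $T$ with $|T|\le s$ and $d(T)\le2-\eps$.
\end{lemma}
\begin{proof}
Contract random edges until one vertex remains. In total, $2N-1$ sets occur as contracted vertices, so it suffices to show that each $T$ occurs with probability at least $\eps/(5s^4)$.

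Suppose $T$ is currently a union of $j\ge2$ contracted vertices. Each has degree at least $1$, so the edges among them weigh at least $(j-2+\eps)/2$. The next selected edge touching $T$ therefore lies inside $T$ with probability at least $(j-2+\eps)/(j+2+\eps)$. So $T$ occurs with probability at least
\[
\frac\eps5\prod_{j=3}^s\frac{j-2}{j+2}=\frac\eps5\binom{s+2}4^{-1}\ge\frac{\eps}{5s^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medium}]
Let $\m S$ consist of the cuts of weight at most $2-\eps$, and consider a ladder as in (i). Its rungs have average weight at most $1-\eps/2$. Applying~\eqref{eq:rungs} to the $p$ lightest gives $\la_{p+2}\le(p+2)(1-\eps/2)$ for $0\le p\le2\ell$. Since $\la_k\ge k$, we must have $2\ell+2<k$. Taking $p=2\ell$ now gives $2\ell+1\le(2\ell+2)(1-\eps/2)$, that is, $\ell+1\le1/\eps$.

Every atom has boundary weight at least $1$, and these weights sum to at most $4(\ell+1)$. So (i) holds with $s=\lfloor4/\eps\rfloor$. By Lemma~\ref{lem:smallside}, (ii) holds with $A=10s^4/\eps$. Apply Lemma~\ref{lem:induction}.
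\end{proof}

\section{Assigning Edges to Light Cuts}\label{sec:light}

Let $G$ be $k$-reduced. A cut is \emph{light} if its weight is less than $4/3$. There are no light cuts when $k=2$, so in the proofs below we take $k\ge3$. Then $\la_3\ge2$ and $\la_4\ge3$. Consequently distinct light cuts $S,S'$ do not cross, and
\begin{equation}\label{eq:overlap}
w(\partial S\cap\partial S')\le d(S)+d(S')-\la_3<1.
\end{equation}
Fix a root vertex and name each light cut by the side avoiding it. These sets form a laminar family.

\begin{proposition}\label{prop:union}
The union of the edge sets of $p\le k-1$ distinct light cuts has weight at least $p$. If $p=k-1$, it has weight at least $p+1$.
\end{proposition}
\begin{proof}
Suppose one of the sets, $S$, is a disjoint union of $q\ge2$ others. Together with $V\sm S$, these form a $(q+1)$-cut of weight less than $\frac23(q+1)\le q$. This is impossible, as $q+1\le k$. So each set has a vertex that lies in none of the sets below it. Counting the atom of the root, there are $p+1$ atoms, and the union weighs at least $\la_{p+1}$.
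\end{proof}

One edge may lie in very many light cuts. Still, each light cut can be given a unit of weight of its own, with constant congestion.

\begin{lemma}\label{lem:assign}
There are numbers $y_S(e)\in[0,w(e)]$, for light cuts $S$ and edges $e$, with $y_S(e)=0$ for $e\notin\partial S$, such that
\[
\sum_ey_S(e)=1\quad\text{for every }S,\qquad\sum_Sy_S(e)\le4w(e)\quad\text{for every }e.
\]
\end{lemma}
\begin{proof}
Build a network with capacity $1$ from the source to each $S$, capacity $w(e)$ from $S$ to each $e\in\partial S$, and capacity $4w(e)$ from $e$ to the sink. By the max-flow min-cut theorem, it suffices to prove for each family $\m A$ of light cuts that
\begin{equation}\label{eq:hall}
\sum_ew(e)\min\bigl\{4,\,|\{S\in\m A:e\in\partial S\}|\bigr\}\ge|\m A|.
\end{equation}
List $\m A$ in postorder, so that the members contained in any $S\in\m A$ form an interval ending at $S$. Divide the list into blocks of $k-1$ consecutive sets, with the last block possibly shorter.

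The members whose boundary contains $e=uv$ form two chains under inclusion: those containing $u$ and those containing $v$. Say that $e$ \emph{passes through} a block if one of these chains has members before, in, and after the block. A block \emph{uses} $e$ if $e$ lies in one of its cuts and does not pass through it. Such a block contains the first or last member of one of the two chains. So at most four blocks use $e$, and the left side of~\eqref{eq:hall} is at least the total weight used by the blocks.

Fix a block, and consider the sets in or after it that contain a set before it. By the interval property, they all contain the first set of the block, so they form a chain. If any edge passes through the block, this chain has a last member $S$ in the block and a first member $S'$ after it, and every edge passing through lies in $\partial S\cap\partial S'$. By~\eqref{eq:overlap}, these edges weigh less than $1$ in total.

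By Proposition~\ref{prop:union}, a block of $k-1$ sets thus uses weight at least $k-1$. No edge passes through the last block, so it too uses weight at least its size. This proves~\eqref{eq:hall}.
\end{proof}

\section{Analyzing the Contraction Process in Continuous Time}\label{sec:dynamics}

Fix an edge set $J$ that we wish to preserve. Give each edge $e\notin J$ an independent exponential clock of rate $w(e)$. Let $P_t$ be the partition of $V$ into the components formed by the edges that have fired by time $t$. Define
\[
N(t)=\bE|P_t|,\qquad W(t)=\bE\,w(\partial P_t\sm J).
\]
The number of parts drops by one exactly when an edge of $\partial P_t\sm J$ fires, so $N'(t)=-W(t)$. The key step is to show that $W$ is nearly as large as $N$.

\begin{lemma}\label{lem:drift}
If $G$ is $k$-reduced, $t\ge0$ and $0<\eps\le1$, then
\[
(1-\eps/2)N(t)\le(1+4e^{-t/4})W(t)+1+13w(J)+Cn\eps^{-6}e^{-7t/6}.
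\]
\end{lemma}
\begin{proof}
Write $\Delta(P)=|P|-w(\partial P\sm J)$, so that $\bE\Delta(P_t)=N(t)-W(t)$. Call a cut $S$ \emph{intact} if no edge of $\partial S\sm J$ has fired by time $t$; equivalently, $S$ is a union of parts of $P_t$.

\medskip\noindent\emph{Stray edges.}
Fix a light cut $S$ and let $D=w(\partial S\sm J)$. Consider the components formed by the fired edges outside $\partial S$. Each lies on one side of $S$. Call such a component \emph{minor} if the edges of $\partial S\sm J$ touching it weigh at most $D/2$. Let $Z_S$ be the set of edges of $\partial S\sm J$ that touch a minor component. Each side has at most one component that is not minor, so the remaining edges of $\partial S\sm J$ all join the same two components.

These components do not depend on the clocks in $\partial S$. Condition on them, and suppose $f\in Z_S$ touches the minor component $X$. With probability at least $e^{-tD/2}$, no edge of $\partial S\sm J$ touching $X$ has fired. In that case $X$ is a part of $P_t$, and so $f\in\partial P_t$. By contrast, $S$ is intact with probability $e^{-tD}$. Therefore
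\begin{equation}\label{eq:resample}
\Pr(S\text{ is intact and }f\in Z_S)\le e^{-tD/2}\Pr(f\in\partial P_t).
\end{equation}

\noindent\emph{Removing the light cuts.}
Start from $P_t$, and repeat the following while some light cut $S$ is a union of current parts. Merge the two parts joined by the edges of $\partial S\sm(J\cup Z_S)$; if there are no such edges, merge any two parts on opposite sides of $S$. Only intact cuts are processed, each at most once. Let $Q$ be the final partition.

Take $y$ from Lemma~\ref{lem:assign}, and write $y_S(F)=\sum_{f\in F}y_S(f)$. Processing $S$ removes one part, and removes crossing weight at least $1-y_S(J)-y_S(Z_S)$ outside $J$. Hence
\[
\Delta(P_t)\le\Delta(Q)+\sum_{S\text{ light and intact}}\min\{1,\,y_S(J)+y_S(Z_S)\}.
\]
If $y_S(J)\ge1/2$, the term for $S$ is at most $2y_S(J)$. Otherwise $D\ge1/2$, and by~\eqref{eq:resample} the expected contribution of $S$ is at most $y_S(J)+e^{-t/4}\sum_{f\notin J}y_S(f)\Pr(f\in\partial P_t)$. Summing over $S$ gives
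\begin{equation}\label{eq:merge}
\bE\Delta(P_t)\le\bE\Delta(Q)+8w(J)+4e^{-t/4}W(t).
\end{equation}

\noindent\emph{The remaining parts.}
If $|Q|=1$, then $\Delta(Q)=1$. Otherwise
\[
\Delta(Q)\le w(J)+\sum_{X\in Q}\bigl(1-d(X)/2\bigr),
\]
and each summand is at most $1/3$, as no part of $Q$ is light. The parts with $d(X)>2-\eps$ contribute at most $\eps|P_t|/2$. At most $12w(J)$ parts have $w(\partial X\cap J)\ge1/6$, and they contribute at most $4w(J)$. Every other part is one of the two sides of an intact cut with $d(X)\le2-\eps$ and $w(\partial X\sm J)\ge7/6$. By Theorem~\ref{thm:medium}, the expected number of such cuts is at most $Cn\eps^{-6}e^{-7t/6}$. Thus
\[
\bE\Delta(Q)\le1+5w(J)+\eps N(t)/2+Cn\eps^{-6}e^{-7t/6},
\]
and the lemma follows from~\eqref{eq:merge}.
\end{proof}

\begin{theorem}\label{thm:components}
There is an absolute constant $C_0\ge1$ such that, whenever $\la_k\ge k$,
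\[
N(t)\le C_0\bigl(ne^{-t}+k+w(J)\bigr)\qquad\text{for all }t\ge0.
\]
\end{theorem}
\begin{proof}
First let $G$ be $k$-reduced. Set $\eps=\eps(t)=e^{-t/42}$, so that $e^{-t/4}\le\eps$ and $\eps^{-6}e^{-7t/6}=\eps e^{-t}$. Put
\[
b=1+13w(J),\qquad u(t)=N(t)-2b,\qquad\rho(t)=\frac{1-\eps/2}{1+4\eps}\ge1-5\eps.
\]
Lemma~\ref{lem:drift} gives $u'=-W\le-\rho u+Cn\eps e^{-t}$. Since $\int_0^\infty\eps=42$, we have $\int_s^t\rho\ge t-s-210$ for $s\le t$. Integrating from $u(0)\le n$, we get
\[
u(t)\le e^{210}\Bigl(ne^{-t}+\int_0^te^{-(t-s)}Cn\eps(s)e^{-s}\,ds\Bigr)\le e^{210}(1+42C)ne^{-t}.
\]
So $N(t)=O(ne^{-t}+1+w(J))$, with an absolute constant.

For general $G$, delete the edges between the sets of Proposition~\ref{prop:reduce}. This can only increase $|P_t|$. Now add up the bounds for the fewer than $k$ pieces.
\end{proof}

\section{Putting it together: The Success Probability}\label{sec:together}

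An edge set \emph{survives to stage $i$} if the Contraction Algorithm selects none of its edges before reaching $i$ vertices. Let $C_1=4C_0$. The next lemma improves on~\cite[Lemma~17]{GHLL}, which needs $i=\Omega(\alpha k^2)$ and loses a factor $k^{O(\alpha k^2)}$.

\begin{lemma}\label{lem:survive}
Let $\alpha\ge1$, $w(J)\le\alpha\la_k$ and $2C_1\alpha k\le i\le n$. Then $J$ survives to stage $i$ with probability at least $\frac12\bigl(i/(C_1n)\bigr)^{\alpha k}$.
\end{lemma}
\begin{proof}
Scale so that $\la_k=k$, and give clocks to the edges of $J$ as well. Contracting edges in the order they fire, skipping loops, simulates the algorithm. Let $t=\ln(C_1n/i)$. Theorem~\ref{thm:components} gives $N(t)\le i/2$, so $|P_t|\le i$ with probability at least $1/2$. Independently, no edge of $J$ fires by time $t$ with probability at least $e^{-\alpha kt}$. If both events occur, $J$ survives.
\end{proof}

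\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the given $k$-cut and $J=\partial P$.

For (b), take $\tau=\lceil2C_1\alpha k\rceil$. The set $J$ survives with probability at least $\frac12n^{-\alpha k}$, by Lemma~\ref{lem:survive} if $n\ge\tau$ and trivially otherwise. The final graph has at most $k^\tau=k^{O(\alpha k)}$ $k$-cuts to choose from.

For (a), let $i=\min\{n,\lceil2C_1k\rceil\}$. In the same way, $J$ survives to stage $i$ with probability at least $\frac12(k/n)^k$. We finish with the estimate of Karger and Stein~\cite{KS}. Suppose $J$ has survived to a graph with $j>k$ vertices and total weight $W_j$. Merging a uniformly random set of $j-k+1$ vertices gives a $k$-cut of expected weight $(1-q_j)W_j$, where $q_j=\binom{j-k+1}2/\binom j2$. Hence $\la_k\le(1-q_j)W_j$, and the next contraction avoids $J$ with probability at least $q_j$. Finally,
\[
\prod_{j=k+1}^iq_j=k\binom i{k-1}^{-1}\binom{i-1}{k-1}^{-1}\ge4^{-i}=2^{-O(k)}.
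\]
If $J$ survives to stage $k$, the output is $P$.
\end{proof}

To see that (b) is tight, take an integer $\alpha\ge3$, let $k\ge(2\alpha)^6$, and consider the unit-weight clique on $n=(2\alpha-1)k$ vertices. Here $\la_k=(k-1)(2n-k)/2\ge\binom n2/\alpha$, so every $k$-cut has weight at most $\alpha\la_k$. The number of $k$-cuts is at least $k^{n-k}\ge n^{\alpha k}k^{\alpha k/6}$. So any algorithm that returns a single $k$-cut outputs one of them with probability at most $n^{-\alpha k}k^{-\alpha k/6}$.

\section{The Exact Number of Minimum $k$-cuts}\label{sec:exact}

We prove Theorem~\ref{thm:exact} for $k=K$, using an induction over $2\le k\le K$. Put
\[
L=3K^2,\qquad\ell_0=2K(L+2K).
\]
In this section $O(\cdot)$ hides factors of size $2^{\poly(K)}$. We merge parallel edges. Note that the parts of a minimum $k$-cut are connected, since otherwise one deleted edge could be restored. So a minimum $k$-cut is determined by its edge set.

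\begin{definition}
A \emph{$k$-necklace} is a cyclically ordered partition of $V$ into at least $L$ nonempty \emph{beads}, such that only consecutive beads are joined by edges, and the set of edges between two consecutive beads, called a \emph{link}, always has weight $\la_k/k$. An \emph{arc} is the union of a nonempty proper interval of beads. A \emph{necklace cut} is a $k$-cut whose parts are arcs of one $k$-necklace. A necklace is \emph{maximal} if no other necklace refines it.
\end{definition}

Unless we say otherwise, $3\le k\le K$, the weights are scaled so that $\la_k=k$, and ``necklace'' means $k$-necklace. Then links have weight $1$ and arcs have boundary weight $2$.

We use three known facts. An $r$-sunflower is a family of $r$ sets whose pairwise intersections all equal one set, its core.
\begin{enumerate}
\item[(F1)] Fewer than $2^{k-2}$ cuts are \emph{small}, meaning of weight less than $k/(k-1)$~\cite[Lemma~7]{GHLL}.
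\item[(F2)] A family of more than $s!(r-1)^stN$ nonempty sets of size at most $s$, in a universe of size $N$, contains $t$ $r$-sunflowers with distinct nonempty cores. This is~\cite[Lemma~5]{GHLL} with the bound of Erd\H os and Rado~\cite{ER}.
\item[(F3)] The vertices of a connected graph can be mapped to the nodes of a cactus of size linear in $n$, so that its minimum cuts are exactly the cuts induced by deleting two edges from one cycle of the cactus~\cite{DKL}. Cycles of length two are allowed.
\end{enumerate}

\subsection{Finding Necklaces}

Call a cut of weight at most $2$ \emph{rich} if it has a ladder of length $\ell_0$ made of cuts of weight at most $2$. Call it \emph{poor} otherwise.

\begin{lemma}\label{lem:poor}
There are $O(n)$ poor cuts.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:induction} to the poor cuts. For a ladder as in (i), the boundary weights of the atoms sum to at most $4\ell_0$. Fewer than $k$ atoms have boundary weight below $1$, since $\la_k=k$. So (i) holds with $s=K+4\ell_0$.

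For (ii) we follow the sunflower argument of~\cite{GHLL}, with two more petals. If (ii) fails for $A=s!(k+1)^s2^k$, then (F1) and (F2) give a $(k+2)$-sunflower of sides $S_i$ whose core $Y$ is nonempty and has $d(Y)\ge k/(k-1)$. At least $k+1$ of the disjoint petals $X_i=S_i\sm Y$ are nonempty, and $d(X_i)\le2-d(Y)+2w(X_i,Y)$. Cut off the $k-1$ nonempty petals with the least $w(X_i,Y)$. This gives a $k$-cut of weight at most
\[
(k-1)\Bigl(2-\frac{k-1}{k+1}d(Y)\Bigr)\le\frac{(k-1)(k+2)}{k+1}<k,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:rich}
Each side $S$ of a rich cut is an arc, with at least two beads, of some necklace. In particular $d(S)=2$.
\end{lemma}
\begin{proof}
The $2\ell_0$ rungs have average weight at most $1$. By~\eqref{eq:rungs}, the $k-2$ lightest have total weight at least $k-d(S)\ge k-2$. Hence $d(S)=2$ and every rung has weight exactly $1$. A $p$-cut of $G[S]$, together with $S$ and $k-1-p$ outer rungs, creates at least $k$ parts. So
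\begin{equation}\label{eq:inside}
\la_p(G[S])\ge p-1\qquad\text{for }2\le p\le k-1.
\end{equation}

We claim that no two inner rungs cross in $G[S]$. If two did, then by~\eqref{eq:inside} each of their four atoms would have boundary weight exactly $1$ in $G[S]$. Choose a side $A$ of the first rung with $w(A,V\sm S)\le1$. Its two atoms $X,X'$ satisfy $w(X,X')=1/2$, so $\{X,X',S\sm A\}$ has weight $3/2$ in $G[S]$. For $k\ge4$ this contradicts~\eqref{eq:inside}. For $k=3$, the $3$-cut $\{X,X',V\sm A\}$ has weight at most $5/2$, again a contradiction.

Name the inner rungs by their sides avoiding a fixed vertex of $S$. They form a laminar family of $\ell_0$ distinct sets. If the family had $2k-1$ minimal members, some $k-1$ of them would send total weight less than $1$ to $V\sm S$, and cutting these off would cost less than $k$. So there are fewer than $2k$ minimal members, and the family contains a chain $A_1\subsetneq\dots\subsetneq A_q$ with $q\ge L+2K$.

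Let $x_p=w(A_p,V\sm S)$, and suppose $k-1\le p\le q-k+2$. The atoms of $A_{p-k+2},\dots,A_p$ form a $k$-cut of $G$ of weight at most $k-1+x_p$. Those of $S\sm A_p,\dots,S\sm A_{p+k-2}$ form one of weight at most $k-1+(2-x_p)$. Therefore $x_p=1$. The first estimate is then an equality, so the rungs $A_{p-1}$ and $A_p$ share no edge of $G[S]$. It follows that
\[
A_{k-1},\quad A_k\sm A_{k-1},\quad\dots,\quad A_{q-k+2}\sm A_{q-k+1},\quad S\sm A_{q-k+2},\quad V\sm S
\]
is a necklace.
\end{proof}

\subsection{The Structure of Necklaces}

\begin{proposition}\label{prop:extend}
If an edge set $F$ contains a link of a necklace and $G-F$ has at least $p$ components, where $p\le k$, then $w(F)\ge p$. In particular, $\la_2(G[T])\ge1$ for every arc $T$.
\end{proposition}
\begin{proof}
If $w(F)<p$, then $F$ contains fewer than $k$ links of this necklace. Add $k-p$ other links to $F$, one at a time. Each forms a cut with the link already in $F$ and contains an edge not yet deleted, so it creates a new component. We obtain at least $k$ components at cost less than $k$, a contradiction. For the last statement, take $p=3$ and let $F$ be $\partial T$ together with a cut of $G[T]$.
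\end{proof}

\begin{lemma}\label{lem:arc}
Let $\m N$ be a maximal necklace and $T$ an arc of any necklace. Then $T$ is an arc of $\m N$, or one of $T$ and $V\sm T$ lies inside a bead of $\m N$.
\end{lemma}
\begin{proof}
If $T$ splits no bead of $\m N$, it is an arc of $\m N$, since $d(T)=2$. So suppose that $T$ splits a bead $B$ and, for a contradiction, also splits $V\sm B$. By Proposition~\ref{prop:extend}, $\partial T$ has weight exactly $1$ inside each of $B$ and $V\sm B$, and is disjoint from $\partial B$. Symmetrically, $\partial B$ has weight exactly $1$ inside each of $T$ and $V\sm T$.

Splitting a bead costs at least $1$, so $T$ splits at most one bead other than $B$. One neighbor of $B$ is therefore unsplit, and we may assume that it lies in $T$. The link from this neighbor to $B$ lies inside $T$, so the other link of $B$ lies inside $V\sm T$. Replacing $B$ by $B\cap T$ and $B\sm T$ now gives a finer necklace, contrary to maximality.
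\end{proof}

\begin{lemma}\label{lem:beads}
If the maximal necklaces have $m_1,m_2,\dots$ beads, then $\sum_i(m_i-2)\le n-2$.
\end{lemma}
\begin{proof}
Let $\m N\ne\m N'$ be maximal. As $\m N$ does not refine $\m N'$, some bead $B$ of $\m N$ meets two beads of $\m N'$. Suppose $V\sm B$ also meets two beads of $\m N'$. Each of these two pairs of beads divides the links of $\m N'$ into two nonempty classes. For any two bipartitions of a set, some two elements are separated by both. Two such links bound an arc that splits both $B$ and $V\sm B$, contrary to Lemma~\ref{lem:arc}. So $B$ and some bead of $\m N'$ together cover $V$.

We now prove the inequality for any family of partitions of a set of size $n\ge2$, each with at least three blocks, in which every two members have blocks that together cover the set. We use induction on $n$; the empty family is trivial. Fix a member with blocks $B_1,\dots,B_m$. Assign each other member to an index $a$ such that one of its blocks contains $V\sm B_a$. After collapsing $V\sm B_a$ to a point, the members assigned to $a$ form a family of the same kind on $|B_a|+1<n$ points. The sum is thus at most $m-2+\sum_a(|B_a|-1)=n-2$.
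\end{proof}

\subsection{Counting the Minimum $k$-cuts}

The next proof removes a part with boundary weight at most $2$ and recurses on the rest. This recursion also underlies the algorithms of~\cite{LV,Vau}.

\begin{lemma}\label{lem:stability}
For $2\le k\le K$, all but $O(n^{k-1})$ minimum $k$-cuts are necklace cuts.
\end{lemma}
\begin{proof}
For $k=2$, apply (F3). A cactus cycle of length at least $L$ defines a $2$-necklace, because each of its pieces, and each union of two consecutive pieces, is a minimum cut. The shorter cycles account for $O(n)$ cuts.

Let $k\ge3$. We first show:
\begin{quote}
$(*)$ If $d(U)\le2$, $2\le h<k$ and $0<\la_h(G[U])\le h(1-1/k^2)$, then $G[U]$ has $O(n^{h-1})$ minimum $h$-cuts.
\end{quote}
By induction, it is enough to rule out an $h$-necklace in $G[U]$. Such a necklace has more than $2k$ disjoint runs of $k-1$ consecutive beads, and one of them sends weight less than $1/k$ to $V\sm U$. Cutting off each bead of this run gives a $k$-cut of $G$ of weight less than $k(1-1/k^2)+1/k=k$. This proves $(*)$.

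Let $P$ be a minimum $k$-cut. Any $h$ of its parts form a minimum $h$-cut of the graph induced by their union. There are two cases.

\medskip\noindent\emph{Case 1: some part $S$ is poor.}
Then $\la_{k-1}(G[V\sm S])=k-d(S)>0$. If $S$ is small, there are $O(1)$ choices for $S$ by (F1), and $O(n^{k-1})$ for the other parts by Corollary~\ref{cor:count}. Otherwise $k-d(S)\le(k-1)(1-1/(k-1)^2)$. There are then $O(n)$ choices for $S$ by Lemma~\ref{lem:poor}, and $O(n^{k-2})$ for the other parts by $(*)$.

\medskip\noindent\emph{Case 2: no part is poor.}
By Lemma~\ref{lem:rich}, every part has boundary weight at least $2$. The average is $2$, so all parts are rich, and each is an arc of some necklace. Choose a part $S$ and a maximal necklace $\m N$ in which $S$ is an arc with at least two beads. The complement of any other part contains $S$. So by Lemma~\ref{lem:arc}, each part is an arc of $\m N$ or lies inside a bead.

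If $P$ is not a necklace cut, some bead $B$ is therefore a union of $h_1\ge2$ parts, and $V\sm B$ is a union of $h_2=k-h_1\ge1$ parts. Let $x_1$ and $x_2$ be the weights of these partitions of $G[B]$ and $G[V\sm B]$. We have $x_1+x_2=k-2$, while Proposition~\ref{prop:extend} gives $2+x_i\ge h_i+1$. So $x_i=h_i-1$. There are $O(n)$ choices for $B$ by Lemma~\ref{lem:beads}. For each, $(*)$ leaves $O(n^{h_1-1}n^{h_2-1})=O(n^{k-2})$ choices for $P$.

\medskip
It remains to check the hidden constants $c_k$. With $c_1=1$, they satisfy $c_k\le A\bigl(1+\sum_{h=1}^{k-1}c_hc_{k-h}\bigr)$ for some $A=2^{\poly(K)}$. Hence $c_k\le(KA)^{k-1}=2^{\poly(K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $k=K$, let $n$ exceed a sufficiently large $2^{\poly(k)}$, and suppose $G$ has at least $\binom nk$ minimum $k$-cuts. Let $m$ be the largest number of beads in a necklace, or $0$ if there is none. The function $\binom xk/(x(x-2))$ is nondecreasing for $x\ge k$. By Lemma~\ref{lem:beads}, the number of necklace cuts is thus at most
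\[
\sum_i\binom{m_i}k\le\binom nk\sum_i\frac{m_i(m_i-2)}{n(n-2)}\le\frac mn\binom nk.
\]
Lemma~\ref{lem:stability} now shows that $j:=n-m$ is $O(1)$.

Fix a necklace $\m N$ with $m$ beads. Call a link \emph{plain} if it joins two singleton beads, so that it is a single edge. Call a nonempty proper subset $X$ of a bead \emph{pendant} if $d(X)=1$ and $\partial X$ lies inside that bead. Let $g$ be the number of pendant sets. We count the minimum $k$-cuts $P$ according to the set $I$ of plain links in $\partial P$.

There are $O(n^{k-2})$ sets $I$ with $|I|\le k-2$. Given $I$, delete it and contract the other plain links. The resulting graph has at most $3j+k$ vertices, and $P$ is a minimum $k$-cut of it, with weight $k-|I|>0$. By Corollary~\ref{cor:count}, there are $O(1)$ choices for $P$.

If $|I|\ge k-1$, choose $k-1$ links in $I$. They divide $\m N$ into $k-1$ arcs, and $P$ splits one of these arcs along an edge set $F$ of weight $1$. If no bead is split, $P$ consists of $k$ arcs of $\m N$. Otherwise $F$ lies inside a single bead $B$, by Proposition~\ref{prop:extend}. The two links of $B$ are not plain, so they avoid $\partial P$. Since the neighbors of $B$ are unsplit, each of these links meets only one half of $B$. They meet the same half, or else $\m N$ could be refined. The other half is pendant and has boundary $F$.

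Altogether, the number of minimum $k$-cuts is at most
\[
\binom mk+g\binom m{k-1}+O(n^{k-2}).
\]
Since $\binom nk\ge\binom mk+j\binom m{k-1}$ and $n$ is large, we must have $g\ge j$.

Distinct pendant sets $X,X'$ have disjoint boundaries, by Proposition~\ref{prop:extend} applied with $p=3$ to the union of $\partial X$, $\partial X'$ and a link. Choose any spanning tree in each bead. These trees have $j$ edges in total, and each pendant boundary contains one of them. Hence $g=j$. Moreover, for every choice of trees, each tree edge lies in a pendant boundary, and no pendant boundary contains two tree edges.

It follows that no bead contains a cycle. An edge of such a cycle would lie in a pendant boundary together with a second edge of the cycle, and some spanning tree contains both. So each bead is a tree, each of whose edges is the whole boundary of a pendant set and has weight $1$. Pendant sets meet no links, so the links meet each bead in just one vertex. Thus $G$ is connected and consists of $n$ unit-weight edges, forming one cycle and $j$ bridges. A minimum $k$-cut is determined by its $k$ edges, so there are at most $\binom nk$ of them. Also $j\le k-2$, since deleting $k-1$ bridges would give a $k$-cut of weight $k-1$.

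Conversely, take a connected unit-weight graph with one cycle and at most $k-2$ bridges. Any $p\ge k-1$ edges include a cycle edge, so deleting them leaves exactly $p$ components. Hence $\la_k=k$, and the $\binom nk$ sets of $k$ edges give distinct minimum $k$-cuts.
\end{proof}

\end{document}
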